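\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{remark}[equation]{Remark}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
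\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[The Dixmier-Moeglin equivalence]{The Dixmier-Moeglin equivalence for pointed Hopf algebras with unipotent squared antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a noetherian pointed Hopf algebra over an algebraically closed field of characteristic $0$, and suppose that the square of its antipode is locally unipotent. We prove that if $H$ has finite Gelfand-Kirillov dimension then it satisfies the Dixmier-Moeglin equivalence. This applies to all connected and all involutory pointed Hopf algebras. When the group of group-likes is polycyclic-by-finite and the diagram has finite Gelfand-Kirillov dimension, both properties are shown to be equivalent to that group being nilpotent-by-finite. Bell, Brown and Stafford obtained this equivalence for cocommutative Hopf algebras.
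\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, $k$ is an algebraically closed field of characteristic $0$. Our subject is the following conjecture of Brown and Stafford \cite[Conjecture~5.5]{BS}, in the form given in \cite{BBS}. Terminology is explained in \S\ref{notation}.

\begin{conjecture}\label{conj}
For a noetherian pointed Hopf $k$-algebra $H$, these conditions are equivalent:
\begin{enumerate}
\item $\GKdim H<\infty$;
\item $H$ satisfies the Dixmier-Moeglin equivalence (DME);
\item the group $G(H)$ of group-likes is nilpotent-by-finite.
\end{enumerate}
\end{conjecture}

Gromov's theorem \cite{Gr} gives $(1)\Rightarrow(3)$. Bell, Brown and Stafford \cite[Theorem~1.2]{BBS} proved the conjecture for group algebras of polycyclic-by-finite groups, and deduced it for cocommutative $H$ with $G(H)$ polycyclic-by-finite and finitely many independent primitives. Recent work on $(3)\Rightarrow(1)$ is in \cite{AHV}.

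The implication $(1)\Rightarrow(2)$ is Question~H of Brown and Gilmartin \cite{BGi}, and is the pointed case of a conjecture of Bell and Leung \cite{BL}. It is known for cocommutative Hopf algebras \cite{BL}, for Hopf Ore extensions of commutative Hopf domains \cite{BLM}, for many quantum groups \cite{GL,BG}, and for the double of the Jordan plane \cite{BS}; see the survey \cite{Be}. To our knowledge it has remained open even for connected Hopf algebras. We prove it under a single hypothesis on the antipode $S$.

\begin{theorem}\label{mainA} {\rm(See \S\ref{proofs}.)}
Let $H$ be a pointed Hopf $k$-algebra on which $S^2$ is locally unipotent. If $H$ is affine or noetherian and $\GKdim H<\infty$, then $H$ is noetherian and satisfies the DME.
\end{theorem}

The hypothesis holds whenever $S^2=\mathrm{id}$, and in particular when $H$ is commutative or cocommutative. It also holds whenever $H$ is connected, and connected Hopf algebras of finite GK-dimension are affine \cite{Zh}. Hence we have:

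\begin{corollary}\label{conn}
Every connected Hopf $k$-algebra of finite GK-dimension satisfies the DME. So does every affine involutory pointed Hopf $k$-algebra of finite GK-dimension.
\end{corollary}

In particular, all iterated Hopf Ore extensions of $k$ satisfy the DME. Combining Theorem~\ref{mainA} with \cite[Theorem~1.2]{BBS} gives our second result.

\begin{theorem}\label{mainB} {\rm(See \S\ref{proofs}.)}
Let $H$ be a pointed Hopf $k$-algebra on which $S^2$ is locally unipotent. Assume that $G(H)$ is polycyclic-by-finite and that the diagram of $H$ has finite GK-dimension. Then $H$ is noetherian and Conjecture~\ref{conj} holds for $H$.
\end{theorem}

The diagram of a cocommutative $H$ is the symmetric algebra on its primitives, so in that case Theorem~\ref{mainB} is \cite[Corollary~1.3]{BBS}. We do not prove Conjecture~\ref{conj} in full; Remark~\ref{left} says what remains.

\medskip
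Here is the plan. In \S\S\ref{diagram}--\ref{reductions} we reduce to a Hopf algebra with a filtration whose associated graded algebra is commutative. The adjoint action of such an algebra need not be locally finite. In \S\ref{dequant} we repair this by constructing a homogeneous coordinate ring for $H$ whose components are finite dimensional Yetter-Drinfeld modules. The tool is the dequantisation of Etingof and Kazhdan \cite{EK}, used in a unipotent setting as in \cite{EG} and with the formalism of \cite{Se,PS}. The coordinates come from Drinfeld's map to the variety of Lagrangian subalgebras \cite{Dr2}. In \S\ref{criterion} we show that the ideals of such a ring are controlled by enveloping algebras, where the DME is known.

\subsection{Notation and quoted results}\label{notation}
A prime ideal $P$ of an algebra $A$ is \emph{rational} if the extended centroid of $A/P$ is $k$; for noetherian $A$ this centroid is the centre of the Goldie quotient ring. The prime $P$ is \emph{locally closed} if it is not the intersection of the primes strictly containing it. The DME asserts that the primitive, rational and locally closed primes coincide. We say that $A$ has \emph{property} (RL) if its rational primes are locally closed. For a noetherian algebra satisfying the Nullstellensatz, (RL) implies the DME \cite[Lemma~II.7.15]{BG}.

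If a group $L$ acts on $A$, an $L$-prime ideal $I$ is \emph{$L$-rational} if the $L$-invariants of the extended centroid of $A/I$ are scalars. The second part of the next theorem needs no finiteness hypothesis on $A$.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item[(i)] {\rm(Moeglin \cite{Moe}, Irving-Small \cite{IS})} The enveloping algebra of a finite dimensional Lie algebra has {\rm(RL)}.
\item[(ii)] {\rm(Lorenz \cite[Theorem~1]{L1}, \cite[Theorem~1]{L2})} Let an affine algebraic group $L$ act rationally on an algebra $A$. Then $A$ has {\rm(RL)} if and only if every $L$-rational ideal is locally closed among the $L$-prime ideals.
\end{enumerate}
\end{theorem}

We recognise central elements by a standard observation of Martindale.

\begin{lemma}\label{mart}
Let $A$ be semiprime, and let $\phi,\phi',\psi,\psi':W\to A$ be linear maps with $\psi'(v)a\phi(w)=\psi(v)a\phi'(w)$ for all $v,w\in W$ and $a\in A$. If $A\phi(W)A$ and $A\psi(W)A$ have zero annihilator, then $\phi'=z\phi$ for a unique $z$ in the extended centroid.
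\end{lemma}
\begin{proof}
Let $x=\sum a_i\phi(w_i)b_i$ and $y=\sum a_i\phi'(w_i)b_i$. Then $\psi(v)ay=\psi'(v)ax$ for all $v,a$, so $x=0$ forces $y=0$. Thus $x\mapsto y$ is a bimodule map on $A\phi(W)A$.
\end{proof}

We use Sweedler's notation. Yetter-Drinfeld (YD) modules are left-left, with braiding $c(v\ot w)=v_{-1}\cdot w\ot v_0$. A YD algebra is \emph{braided commutative} if $ab=(a_{-1}\cdot b)a_0$; an example is $H$ with coaction $\Delta$ and action $h\cdot a=h_1aS(h_2)$. In such an algebra every $H$-submodule $W$ generates the same left and right ideal.

For pointed $H$ put $G=G(H)$. The graded algebra of the coradical filtration is $R\#kG$, where $R$ is the \emph{diagram} of $H$ \cite{AS}. The degree one part $V=\bigoplus_gV_g$ of $R$ is a YD module over $kG$, and $R$ embeds in the quantum shuffle algebra $T^c(V)$. The \emph{support} is $\{g:V_g\neq0\}$, and $N$ denotes the normal subgroup that it generates. If $\Delta x=x\ot1+g\ot x$ then $S^2x=g^{-1}xg$. Since $R\subseteq T^c(V)$, it follows that $S^2$ is locally unipotent if and only if each $g$ is locally unipotent on $V_g$.

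\section{The diagram}\label{diagram}

In this section $H$ is pointed, $S^2$ is locally unipotent and $\GKdim R<\infty$. Step~3 of the next proof adapts an argument of Rosso \cite{Ro}; see also \cite{AAH}.

\begin{lemma}\label{beta}
The space $V$ is finite dimensional and $N$ is abelian. There is an alternating bicharacter $\beta$ on $N$ such that each $u\in N$ has the single eigenvalue $\beta(u,g)$ on each nonzero $V_g$.
\end{lemma}
\begin{proof}
For $U\subseteq V$ let $d(U)$ be the GK-dimension of the subalgebra generated by $U$. For $f\in V_h^*$, extended by zero to $V$, the coproduct of $R$ gives an operator $\partial_f$ of degree $-1$ with $\partial_f|_V=f$ and
$\partial_f(ab)=a\,\partial_f(b)+\partial_f(a)(h\cdot b)$.
If $0\ne y\in V_h$ is fixed by $h$, write $\partial_y$ for some $\partial_f$ with $f(y)=1$.

\emph{Step 1.} A finite dimensional $g$-stable subspace $W\subseteq V_g$ has a flag on whose factors $g$ acts trivially. For the induced filtration, $\gr k\langle W\rangle$ lies in the ordinary shuffle algebra of $\gr W$, and so contains its symmetric algebra. Hence $\dim V_g\le\GKdim R$.

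If $y\in V_h$ is as above and $u_0,\dots,u_r$ lie in the algebra generated by the $V_g$ with $g\neq h$, then
\begin{equation}\label{top}
\partial_y^r(u_0yu_1y\cdots yu_r)=r!\,u_0(h\cdot u_1)\cdots(h^r\cdot u_r),
\end{equation}
while $\partial_y^r$ kills such products with fewer than $r$ factors $y$. By induction, ordered monomials in such vectors $y$, taken from distinct components, are linearly independent. So the support is finite, and $D:=\dim V<\infty$.

\emph{Step 2.} Let $g\ne h$ lie in the support and put $U=\sum_jh^j\cdot V_g$. Any $D+1$ consecutive terms of this sum span $U$. By \eqref{top}, for each $r\ge(D+1)\ell$ the space $(k+U)^\ell$ lies in the image under $\partial_y^r$ of the span of the words with $r$ letters $y$ and at most $\ell$ letters from $V_g$. Letting $r$ take $\ell$ consecutive values gives
$$\dim(k+V_g+V_h)^{(D+3)\ell}\ge \ell\dim(k+U)^\ell,\qquad\text{so}\qquad d(V_g+V_h)\ge1+d(U).$$
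Suppose that $N$ is not abelian, and choose noncommuting $g,h$ in the support with $d(V_g+V_h)$ minimal. By the inequality, $g$ commutes with $hgh^{-1}$, and likewise $h$ commutes with $ghg^{-1}$. So $[g,h]$ is central in $\langle g,h\rangle$, and $g$ and $h$ are not conjugate in that group.

\emph{Step 3.} Let $g,h$ be any elements of the support that are not conjugate in $\langle g,h\rangle$. Take nonzero $x\in V_g$ and $y\in V_h$ with $g\cdot x=x$ and $h\cdot y=y$. Put $y_0=y$ and $y_{n+1}=xy_n-(g\cdot y_n)x$. Then
$$\lambda_n:=\partial_x^n\partial_y(y_n)=\sum_j(-1)^j\binom nj\,\partial_y(g^j\cdot y)\,\partial_x^n\big(x^{n-j}(h\cdot x)^j\big)\in k.$$
We claim that some $\lambda_n$ is zero. Let $Y$ be the joint kernel of the $\partial_f$ with $f\in V_{g'}^*$, where $g'$ runs over the $\langle g,h\rangle$-conjugates of $g$. This is a $\langle g,h\rangle$-stable subalgebra, and by induction it contains every $y_n$. For $a,a'\in Y$ we have $\partial_x^n(aba')=a\,\partial_x^n(b)(g^n\cdot a')$. So for $n_1<\dots<n_l\le n$,
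$$\partial_x^n\partial_y(y_{n_1}\cdots y_{n_l})=\begin{cases}\lambda_n\,y_{n_1}\cdots y_{n_{l-1}}&\text{if }n_l=n,\\0&\text{otherwise.}\end{cases}$$
If no $\lambda_n$ vanished, all these products would be linearly independent. The number of them of degree at most $m$ grows faster than any polynomial in $m$. This contradiction proves the claim.

For the pair chosen in Step~2 we have $h\cdot x\notin V_g$, so $\lambda_n=n!$. Hence $N$ is abelian. Now take $g\neq h$, and let $x$ and $y$ be eigenvectors for $N$ with characters $\chi$ and $\chi'$. Then $\lambda_n=n!(1-\chi(h)\chi'(g))^n$, so $\chi(h)\chi'(g)=1$. This also holds when $g=h$. It follows that $\chi$ depends only on $g$, and that $g\mapsto\chi$ extends to the required bicharacter.
\end{proof}

Since $N$ is finitely generated abelian, we may fix a bicharacter $\gamma$ on $N$, trivial on the radical of $\beta$, with $\gamma(u,v)\gamma(v,u)^{-1}=\beta(u,v)^{-1}$.

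\begin{lemma}\label{filt}
\begin{enumerate}
\item[(i)] $R$ has a $G$-stable filtration for which $\gr R$ is a skew polynomial ring in finitely many variables. In particular $R$ is affine.
\item[(ii)] If $G$ is polycyclic-by-finite, then $H$ is noetherian and satisfies the Nullstellensatz.
\item[(iii)] If $G=N$ and $\beta=1$, then $H$ has a Hopf algebra filtration $kN=H_0\subseteq H_1\subseteq\cdots$ whose associated graded algebra is affine and commutative.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The socle series of the $N$-module $V$ is $G$-stable, and induces filtrations on $T^c(V)$ and $R$. Then $\gr R$ is a braided Hopf subalgebra of $T^c(\gr V)$, whose braiding is $\beta$ times the flip. Twisting by $\gamma$ turns $T^c(\gr V)$ into the ordinary shuffle algebra. So it turns $\gr R$ into a connected graded commutative Hopf algebra, which is a polynomial ring on homogeneous generators. Ordered monomials in lifts of these generators are independent, so there are at most $\GKdim R$ generators.

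(ii) Passing twice to an associated graded algebra gives $(\gr R)\#kG$. This is noetherian and constructible in the sense of \cite[\S9.4]{McCR}, so finitely generated modules over $((\gr R)\#kG)[x,y]$ are generically free over $k[y]$. Both the noetherian property and generic freeness pass from graded to filtered objects, and generic freeness yields the Nullstellensatz \cite[\S9.3]{McCR}.

(iii) Filter $H$ lexicographically, first by coradical degree and then as in (i). This is a Hopf filtration with graded algebra $k[\bar x_1,\dots,\bar x_n]\ot kN$. Lift $\bar x_i$, of bidegree $(d_i,w_i)$, to $x_i\in\ker\eps$. The ordered monomials $x^\alpha u$, for $u\in N$, form a basis of $H$. Only finitely many of them occur in the elements
$$[x_i,x_j],\qquad ux_iu^{-1}-x_i,\qquad \Delta x_i,\qquad Sx_i,$$
where $u$ runs over a finite symmetric generating set of $N$. Give $x_i$ the weight $Md_i+w_i$, with $M$ so large that on the finitely many bidegrees involved the order by weight is the lexicographic order. Let $H_m$ be the span of the basis elements of weight at most $m$. Reordering a word changes it only by terms of smaller weight, so this filtration has the stated properties.
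\end{proof}

\section{Removing the group}\label{reductions}

By \cite[Theorem~3.2]{Mo2}, a pointed Hopf algebra $H$ is a crossed product $H^0*(G/N)$. Here $H^0$ is a Hopf subalgebra with group of group-likes $N$ and diagram $R$. If $\dim V<\infty$, then $N$ is generated by a finite union of finite conjugacy classes, so its centraliser has finite index in $G$.

\begin{proposition}\label{twothree}
Let $H$ be a noetherian pointed Hopf algebra with $\dim V<\infty$ and $G$ polycyclic-by-finite. If $H$ satisfies the DME, then $G$ is nilpotent-by-finite.
\end{proposition}
\begin{proof}
The counit of $H^0$ induces a surjection $H\to k(G/N)$, and the DME passes to factor algebras. So $G/N$ is nilpotent-by-finite by \cite[Theorem~1.2]{BBS}. The centraliser of $N$ is a central extension of a subgroup of $G/N$, and has finite index in $G$.
\end{proof}

The middle step of the next proof is modelled on Zalesskii's argument for nilpotent groups \cite{Za}.

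\begin{proposition}\label{group}
Let $H$ be a noetherian pointed Hopf algebra with $R$ affine and $G$ finitely generated and nilpotent-by-finite. If $H^0$ has {\rm(RL)}, then so does $H$.
\end{proposition}
\begin{proof}
We begin with an observation.

$(*)$ \emph{Let $A=A_0\Pi$ be prime with extended centroid $k$, where $\Pi$ is a group of units normalising the subalgebra $A_0$. Let $J$ be a nonzero $\Pi$-stable ideal of $A_0$. Then every $\Pi$-equivariant $A_0$-bimodule map $f:J\to A$ is multiplication by a scalar.}

Indeed $f(a)rgb=f(ar\,gbg^{-1})g=argf(b)$ for $a,b\in J$, $r\in A_0$ and $g\in\Pi$, so Lemma~\ref{mart} applies.

Suppose first that $G/N$ is nilpotent. Choose a series $N=G_0\subset\dots\subset G_r=G$ with $G_{i+1}/G_i$ cyclic and central in $G/G_i$. Let $P$ be rational, put $A=H/P$, and let $A_i$ be the image of $H^0G_i$. We claim that every nonzero ideal $I$ of $A$ meets $A_0$.

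If not, then $I\cap A_i=0\ne I\cap A_{i+1}$ for some $i$. Let $x$ generate $G_{i+1}$ modulo $G_i$. Take $n$ minimal such that $I$ meets $A_i+U$, where $U=A_ix+\dots+A_ix^n$. By minimality $I\cap U=0$. So for $a\in J:=A_i\cap(I+U)$ there is a unique $f(a)\in I$ with $f(a)-a\in U$. Since $U$ is a $G$-stable $A_i$-bimodule, $f$ is a nonzero $G$-equivariant bimodule map. By $(*)$, $f(J)\subseteq I\cap A_i=0$. This contradiction proves the claim.

Now $H^0$ is affine, and conjugation by $G$ on it is locally finite. To see the latter, fix a term of the coradical filtration and a finite $G$-stable subset of $N$. The largest subcoalgebra of that term with group-likes in that subset is $G$-stable, and is finite dimensional because $V$ is. So $G$ acts through a dense subgroup of an affine algebraic group $\overline G$. The ideal $P\cap H^0$ is $\overline G$-prime, and is $\overline G$-rational by $(*)$. By Theorem~\ref{quoted}(ii) it is locally closed among the $\overline G$-primes. By the claim, $P$ is locally closed.

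In general, $H=H'*(G/G')$ with $G/G'$ finite and $G'/N$ nilpotent, and we have shown that $H'$ has (RL). For each prime $P$ of $H$, the ideal $P\cap H'$ is the intersection of the $G$-orbit of a prime $Q$, and strictly larger primes have strictly larger intersections with $H'$ \cite[Theorem~16.2]{P2}. Suppose that $P$ is rational. By $(*)$, the finite group $G/G'$ acts on the extended centroid of $H'/(P\cap H')$ with invariants $k$. That centroid is a finite product of fields, so it is finite dimensional, and $Q$ is rational. Thus the intersection $J$ of the primes strictly containing $Q$ is larger than $Q$. The ideal $\bigcap_gJ^g$ lies in every prime strictly containing $P$, but not in $P$.
\end{proof}

\begin{proposition}\label{twist}
Let $H$ be as in \S\ref{diagram}, with $G=N$. There is a Hopf algebra $H^\gamma$ satisfying the same hypotheses and with $\beta=1$, such that $H$ has {\rm(RL)} if $H^\gamma$ does.
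\end{proposition}
\begin{proof}
Put $\lambda(g)=\beta(-,g)$ and $\Lambda=\lambda(N)$. We first extend $\lambda$ to a Hopf algebra map $\pi:H\to k\Lambda$. Conjugation by $N$ is locally finite, as in the last proof. Its generalised eigenspaces grade $H$, as an algebra and as a coalgebra, by characters of $N$. The nontrivial $(u,v)$-skew-primitives have degree $\lambda(u)\lambda(v)^{-1}$.

Consider any graded pointed coalgebra $C$ with a map $\lambda$ on its group-likes having this last property. We claim that $\lambda$ extends uniquely to a coalgebra map $C\to k\Lambda$ that kills the components of nontrivial degree. We may assume that $\dim C<\infty$. Choose the primitive orthogonal idempotents $e_u$ of $C^*$ in the identity component. As $C^*$ is generated by these and by homogeneous arrows, each $e_uC^*e_v$ is homogeneous, of a degree that is trivial only if $\lambda(u)=\lambda(v)$. So the sums $\sum_{\lambda(u)=a}e_u$ are central in the identity component. They are therefore the only idempotents there with their values on the group-likes, and the claim follows.

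Existence for $C=H$ gives $\pi$, and uniqueness for $C=H\ot H$ shows that $\pi$ is multiplicative. The left and right coactions of $k\Lambda$ now grade $H$ by $\Lambda\times\Lambda$. Let $H^\gamma$ be the cocycle twist of $H$, with product
$$x*y=\gamma(a,a')\gamma(b,b')^{-1}xy\qquad\text{for $x,y$ of degrees $(a,b)$, $(a',b')$.}$$
Its diagram is a twist of $R$, with the same GK-dimension. The action of $u$ on $V_g$ is multiplied by $\beta(u,g)^{-1}$, and so becomes unipotent. Finally, $H$ and $H^\gamma$ have the same graded ideals, the same products of graded ideals, and the same degree-preserving bimodule maps between them and modulo them. Apply Theorem~\ref{quoted}(ii) to the character group of $\Lambda\times\Lambda$.
\end{proof}

\section{Braided commutative algebras}\label{criterion}

The aim of this section is Theorem~\ref{crit}. We need a lemma first. Let $L$ be an affine algebraic group and $\fm\subset\cO(L)$ the ideal of the identity. Call an $\cO(L)$-module \emph{infinitesimal} if each element is killed by a power of $\fm$. Elements killed by $\fm$ are called \emph{invariants}.

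\begin{lemma}\label{free}
Let $E$ be an infinitesimal $\cO(L)$-module algebra whose invariants form a central subfield $Z$.
\begin{enumerate}
\item[(i)] $E$ is generated over $Z$ by a finite dimensional $Z$-subspace closed under commutators.
\item[(ii)] Every right $E$-module $M$ with a compatible infinitesimal $\cO(L)$-action is free.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $E$ and $M$ by the annihilators of the powers of $\fm$. Each $\xi\in\fm/\fm^2$ acts on $\gr E$ and $\gr M$ by a derivation $\partial_\xi$ of degree $-1$. These derivations commute, and their joint kernel is the part of degree $0$. Sending $e\in\gr_nE$ to the polynomial $\xi\mapsto\partial_\xi^ne/n!$ embeds $\gr E$ in a polynomial ring over $Z$, as a graded subalgebra closed under partial derivatives. A form is a polynomial in those of its iterated derivatives that are linear. Hence $\gr E=Z[y_1,\dots,y_r]$ with the $y_i$ of degree one, and (i) holds for the annihilator of $\fm^2$.

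Choose $Z$-linear combinations $\partial_i$ of the $\partial_\xi$ with $\partial_iy_j=\delta_{ij}$. Then $\gr M$ is a module over a Weyl algebra on which the $\partial_i$ are locally nilpotent, so $\gr M=(\bigcap\ker\partial_i)\ot_ZZ[y_1,\dots,y_r]$. Lifting a homogeneous basis proves (ii).
\end{proof}

Now let $H$ be any Hopf algebra with bijective antipode.

\begin{definition}\label{defs}
(i) A \emph{symmetric family} is a class $\cS$ of finite dimensional YD modules, generated from finitely many of them by sums, tensor products and duals, such that $c_{W',W}c_{W,W'}=1$ for all $W,W'\in\cS$ and each $W\in\cS$ has a vanishing exterior power.

(ii) Let $C$ be a graded YD algebra and $P$ a proper graded $H$-stable ideal. Call $P$ \emph{$H$-prime} if $WW'\ne0$ for all nonzero $H$-submodules $W,W'$ of homogeneous components of $C/P$. Call $P$ \emph{$H$-rational} if, in addition, for every submodule $W\subseteq(C/P)_m$, every $H$-linear $f:W\to(C/P)_m$ with $f(v)w=vf(w)$ for all $v,w\in W$ is multiplication by a scalar.
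\end{definition}

\begin{theorem}\label{crit}
Let $C=\bigoplus_{m\ge0}C_m$ be a braided commutative graded YD algebra. Suppose that each $C_m$ has a finite series of YD submodules whose factors are YD subquotients of members of a symmetric family $\cS$. If $P$ is an $H$-rational ideal, then some homogeneous element of $C\setminus P$ lies in every $H$-prime ideal strictly containing $P$.
\end{theorem}
\begin{proof}
\emph{Step 1: an algebraic group.} Let $\cT$ be the category of $H$-module subquotients of members of $\cS$. For $W\in\cS$, the braiding $c_{W,Y}$ is defined for every $H$-module $Y$ and is natural in $Y$. Since $c_{W,W'}=c_{W',W}^{-1}$ on $\cS$, it respects $H$-submodules in both variables, and so descends to a symmetric braiding $c$ on $\cT$. A rigid symmetric tensor category over $k$ with a tensor generator, in which every object has a vanishing exterior power, is equivalent to $\Rep L$ for an affine algebraic group $L$ \cite[7.1 and 6.20]{De}. Fix such an equivalence for $\cT$. We use it to regard objects of $\Ind\cT$ as rational $L$-modules, and algebras in $\Ind\cT$ as $k$-algebras with an $L$-action. Graded objects become modules over $L'=L\times\mathbb G_m$.

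For a locally finite $H$-module $Y$, let $\sigma Y$ be its largest submodule in $\Ind\cT$. Duality gives $\sigma(Y\ot W)=\sigma Y\ot W$ for $W\in\Ind\cT$, and similarly on the other side. Embed $k$ in an injective locally finite module $\mathbb I$. As $\mathbb I\ot W$ is again injective, $R^1\sigma(W)=\fn\ot W$ for $W\in\Ind\cT$, where $\fn=R^1\sigma(k)$. Thus an extension $0\to W'\to Y\to W''\to0$ with $W',W''\in\Ind\cT$ has a connecting map
\begin{equation}\label{connecting}
W''\longrightarrow\fn\ot W'.
\end{equation}
This map is natural and commutes with tensoring on the right by objects of $\Ind\cT$. Its kernel is the image of $\sigma Y$.

\emph{Step 2: the layers.} Let $\overline H$ be the quotient of $H$ by the Hopf ideal annihilating $\cS$. Let $I$ be the largest $\overline H$-subcomodule of $C$ inside $P$, namely the set of $x$ whose coaction lies in $\overline H\ot P$. It is a graded $H$-stable ideal. Put $M=C/I$ and $\overline P=P/I$. Define $M_{-1}=0$ and $N_j=M_j/M_{j-1}=\sigma(M/M_{j-1})$. Then $M=\bigcup M_j$, the module $E=M_0$ is a subalgebra, and each $N_j$ is a right $E$-module.

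For $W\in\cT$ the $H$-linear map $\gamma_W:M\ot W\to W\ot M$, $x\ot w\mapsto x_{-1}\cdot w\ot x_0$, respects this filtration. It therefore induces endomorphisms $T_W=c_{W,N_j}\gamma_W$ of $N_j\ot W$, natural and multiplicative in $W$. In $\Rep L$, such a family is the same thing as an $\cO(L)$-module structure on $N_j$, given by $T_W(x\ot w)=(w_1\rightharpoonup x)\ot w_0$.

Since the coaction is multiplicative, $E$ is an $\cO(L)$-module algebra and the action on $N_j$ is compatible with it. On the factors of the given series of $C_m$ we have $T_W=1$, so all these actions are infinitesimal. Braided commutativity of $E$ becomes
\begin{equation}\label{bc}
ab=b_0\,(b_1\rightharpoonup a).
\end{equation}
From now on $E$ and $N_j$ are viewed in $\Rep L'$.

\emph{Step 3: $E$ has {\rm(RL)}.} Let $Q$ be a rational prime of $E$, and let $Q'$ be the largest $\cO(L)$-stable subspace of $Q$, which is an ideal. By \eqref{bc} the invariants of $E/Q'$ are central. They embed in $E/Q$ by the maximality of $Q'$, so they are scalars. By Lemma~\ref{free}(i), $E/Q$ is a factor of the enveloping algebra of a finite dimensional Lie algebra. So $Q$ is locally closed, by Theorem~\ref{quoted}(i).

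\emph{Step 4: if $P'\supsetneq P$ is a graded $H$-stable ideal, then $\overline{P'}\cap E\ne\overline P\cap E$.} Let $Z$ be the algebra of $\cO(L)$-invariants of $E$. It is $L'$-stable, and central by \eqref{bc}. On $Z\cap\overline P$ all the $T_W$ are trivial, so this submodule is an $\overline H$-subcomodule, and is zero by the choice of $I$. As $P$ is $H$-prime, products of nonzero $L'$-stable subspaces of $Z$ are nonzero. Hence $Z$ is reduced. Fix a minimal prime $\fq$ of $Z$. Then $Z_\fq$ is a field, and Lemma~\ref{free} applies to $E_\fq$.

For $j\ge1$, \eqref{connecting} applied to $M_j/M_{j-2}$ gives an injection $\varphi_j:N_j\to\fn\ot N_{j-1}$. By naturality it is right $E$-linear. It also commutes with $T_W$ for $W\in\cS$, because $T_W$ is induced by the endomorphism $c_{W,M}\gamma_W$ of $M\ot W$. The coefficients of these $W$ span $\cO(L)$, so $\varphi_j$ is $\cO(L)$-linear, where $\cO(L)$ acts on the second factor of the target. By Lemma~\ref{free}(ii) the cokernel of $(\varphi_j)_\fq$ is free. So $(\varphi_j)_\fq$ is a split injection of $E_\fq$-modules.

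Let $Q$ be any graded $H$-stable ideal of $M$. Put $J=Q\cap E$, and let $Q_j$ be the image of $Q\cap M_j$ in $N_j$. Then $N_jJ\subseteq Q_j$, and $\varphi_j(Q_j)\subseteq\fn\ot Q_{j-1}$ by naturality. Using the splitting and induction on $j$, we obtain
$$(Q_j)_\fq=(N_jJ)_\fq\qquad\text{for all }j.$$
Suppose now that $\overline{P'}\cap E=\overline P\cap E$, and take $j$ least with $\overline{P'}_j\ne\overline P_j$. The quotient $\overline{P'}_j/\overline P_j$ embeds in $C/P$ and vanishes at $\fq$. A nonzero homogeneous component of it is finite dimensional, and so is annihilated by a nonzero $L'$-stable ideal of $Z$. Since $Z$ embeds in $C/P$, this contradicts the fact that $P$ is $H$-prime.

\emph{Step 5.} The ideal $J=\overline P\cap E$ is $L'$-prime. An $L'$-invariant element $z$ of the extended centroid of $E/J$ is an equivariant bimodule map on a nonzero $L'$-stable ideal. Its restriction to a nonzero homogeneous component $W$ of that ideal is a map $f$ as in Definition~\ref{defs}(ii). So $z$ agrees with a scalar on $W$, and hence is that scalar. Thus $J$ is $L'$-rational.

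By Step~3 and Theorem~\ref{quoted}(ii), the $L'$-primes strictly containing $J$ all contain a fixed $L'$-stable ideal larger than $J$. If $P'\supsetneq P$ is $H$-prime, then $\overline{P'}\cap E$ is one of these $L'$-primes by Step~4. The theorem follows.
\end{proof}

\section{Dequantisation}\label{dequant}

In this section $H$ is a Hopf algebra with a filtration as in Lemma~\ref{filt}(iii). We prove the following.

\begin{theorem}\label{coords}
There exist an affine algebraic group $X$ acting rationally on the algebra $H$, a braided commutative graded YD algebra $T$ whose degree zero part is the YD subalgebra $B=H^X$ of $H$, an element $s\in T_1$, and a graded YD subalgebra $C\subseteq T$, such that:
\begin{enumerate}
\item[(a)] if $P\subsetneq P'$ are $X$-stable ideals of $H$, then $P\cap B\subsetneq P'\cap B$;
\item[(b)] $b\mapsto bs^m$ and $b\mapsto s^mb$ are bijections $B\to T_m$;
\item[(c)] for each $b\in B$ we have $bs^m\in C$ for all large $m$;
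\item[(d)] $C$ satisfies the hypotheses of Theorem~\ref{crit}.
\end{enumerate}
\end{theorem}

Filtrations will be increasing, exhaustive and bounded below. A map is \emph{small} if it strictly lowers the filtration. Formal power series in small maps converge, and a small perturbation of a filtered isomorphism is a filtered isomorphism.

An \emph{infinitesimal braiding} on a symmetric monoidal category is a natural symmetric endomorphism $t$ of $U\ot W$ with $t_{U\ot U',W}=t_{13}+t_{23}$. Fix a Drinfeld associator $\Phi$. We use it through the following form of the isomorphism that it defines between completed parenthesised braids and parenthesised chord diagrams \cite{Dr,BN}; see also \cite[\S2]{EK} and \cite{EG}.

\begin{theorem}[Drinfeld]\label{assoc}
Consider a $k$-linear category of filtered spaces with a tensor product, whose morphisms are filtered and are closed under convergent sums. Composing the associativity constraint with $\Phi(t_{12},t_{23})$ and the symmetry with $e^{t/2}$ gives a bijection $\mathcal C\mapsto\mathcal C^\Phi$ from symmetric structures with a small infinitesimal braiding $t$ to braided structures with $c^2-1$ small. In the inverse direction $t=\log c^2$, and the constraints are changed by universal series in pure braids with constant term $1$. Lax symmetric functors compatible with $t$ correspond to lax braided functors.
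\end{theorem}

\subsection{Adapted triples}
The following formalism is dual to that of \cite{Se}. Let $A$ be a commutative algebra, with product $m$, in a $k$-linear braided category. Let $\Gamma$ be a lax braided functor to vector spaces with $\Gamma(A)=k$. Then $\Psi(Y)=\Gamma(A\ot Y)$ is lax monoidal, through the maps
$$J:\Psi(Y)\ot\Psi(Z)\to\Psi(Y\ot Z)\qquad\text{induced by}\qquad(m\ot1\ot1)(1\ot c_{Y,A}\ot1).$$
The triple consisting of the category, $A$ and $\Gamma$ is \emph{adapted} if $J$ is always bijective. In that case we use $J$ as an identification. Then $\Psi(A)$ is an algebra, with the functional $\eps=\Gamma(m)$. The unit of $A$ gives a monoidal transformation $\iota:\Gamma\to\Psi$. Put
$$\theta=\iota_{A\ot Y}:\Psi(Y)\to\Psi(A)\ot\Psi(Y),\qquad\theta(y)=y'\ot y''.$$

\begin{lemma}\label{triple}
For an adapted triple:
\begin{enumerate}
\item[(i)] $\eps$ is an algebra map, $(\eps\ot1)\theta=1$, and $y'y''=\eps(y)$ for $y\in\Psi(A)$;
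\item[(ii)] if $z$ is in the image of $\iota$, then $\theta(z)=1\ot z$ and $c(z\ot y)=y\ot z$;
\item[(iii)] $\theta(y\ot z)=z'y'\ot y''\ot z''$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A$ is commutative and $\Gamma(A)=k$, the map $\Gamma(m\ot1_Y)$ corresponds under $J$ to $\eps\ot1$. This and the naturality of $\iota$ give (i) and the first part of (ii). For $z\in\Gamma(Z)$ we have $J(\iota z\ot y)=\Gamma(c_{Z,A}\ot1)(z\ot y)$. Applying $\Psi(c_{Z,Y})$ gives $\Gamma(c_{Z,A\ot Y})(z\ot y)$, which is $y\ot z$ because $\Gamma$ is braided. This completes (ii). For (iii), the morphism inducing $J$ equals $(m\ot1\ot1)(c_{A\ot Y,A}\ot1)$ by commutativity. Apply it to $\theta(y)\ot\theta(z)$, using (ii) for $\theta(y)$.
\end{proof}

\subsection{A Poisson algebraic group}
Let $\cY$ be the category of filtered YD modules $U$ whose coaction is filtered and which satisfy $(H_i\cap\ker\eps)U_p\subseteq U_{p+i-1}$. It is closed under tensor products, and its braiding is the flip plus a small map. Since $\gr H$ is commutative, it contains the braided commutative algebra $A=H$.

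Let $\Gamma$ be the functor of coinvariants. Then $u\mapsto S(u_{-1})\ot u_0$ is a filtered isomorphism $U\to\Gamma(A\ot U)$, under which $J$ is the identity. So $(\cY,A,\Gamma)$ is adapted, its functor $\Psi$ is the forgetful functor, and $\theta(u)=S(u_{-1})\ot u_0$.

By Theorem~\ref{assoc}, $\cY=\cY_0^\Phi$ for a symmetric category $\cY_0$ with small infinitesimal braiding $t$. Pure braids act trivially on coinvariants, and do not change iterated products in $A$. So $A$ is a commutative algebra in $\cY_0$ with $mt=0$, the functor $\Gamma$ is lax symmetric, and $t$ kills $\Gamma(U)\ot\Gamma(W)$. The new $J$ is a small perturbation of the old one. Thus $(\cY_0,A,\Gamma)$ is adapted. Write $\omega$ for its functor, which is symmetric monoidal. The commutative algebra $O=\omega(A)$ equals $H$ as a filtered space, and $\gr O=\gr H$. So $O$ is affine; put $K=\Spec O$.

For a point $a$ of $K$, with values in any commutative algebra, $a^\sharp=(a\ot1)\theta$ is a tensor endomorphism of $\omega$, by Lemma~\ref{triple}(iii). Also $\eps^\sharp=1$. By Lemma~\ref{triple}(ii), $a^\sharp$ fixes $\theta(u)$, and evaluating at a second point $b$ gives $a^\sharp\,(b\circ a^\sharp_A)^\sharp=b^\sharp$. So the $a^\sharp$ form a group. Moreover $a^\sharp$ determines $a$, because $a\circ a_A^\sharp=\eps$.

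Hence $K$ is an affine algebraic group. It acts rationally on $\omega$ by tensor automorphisms, and on $O$ by left translations. The element $\theta(u)$ is the orbit map of $u$, so $\theta$ identifies $\Gamma(A\ot U)$ with $(O\ot\omega U)^K$. The filtration of $O$ is a Hopf filtration with $O_0=kN$. Therefore every simple $K$-module is one-dimensional, and $N$ is the character group of $K$.

For $f\in O$ define an operator $a(f)=-(\eps\ot1)t(f\ot-)$ on each $\omega U$. It is a tensor derivation of $\omega$. Naturality of $t$ with respect to $m$ shows that it depends only on the differential of $f$ at $1$. Choose a basis $e_1,\dots,e_n$ of $\fk=\operatorname{Lie}K$ and functions $f_i\in\ker\eps$ with dual differentials, and put $a^i=a(f_i)$.

We have $t(\theta u\ot\theta w)=0$ in $O\ot\omega U\ot O\ot\omega W$. Expand $t$ as $t_{13}+t_{14}+t_{23}+t_{24}$ and apply $\eps$ to both copies of $O$. The first term vanishes since $mt=0$, and we find that
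\begin{equation}\label{casimir}
t\ \text{ acts as }\ \tau=\sum_i\,(e_i\ot a^i+a^i\ot e_i).
\end{equation}
Every tensor derivation and every tensor automorphism of $\omega$ commutes with $t$, and so normalises the span of the operators $(\mu\ot1)t(u\ot-)$, for $u\in\omega U$ and $\mu\in(\omega U)^*$. This span contains $\fa=\sum ka^i$, and lies in $\fd=\fk+\fa$ by \eqref{casimir}. So $\fd$ is a finite dimensional Lie algebra on which $K$ acts rationally, and $\tau\in\fd\ot\fd$ is invariant under $\fd$ and $K$. Now $\fd$ acts on $K$ by vector fields. Those from $\fa$ vanish at $1$, because $mt=0$. Hence $\fd=\fk\oplus\fa$, and $\fa$ is the stabiliser of $1$.

Let $\fd_p$ be the set of elements that raise the filtration of every $\omega U$ by at most $p$. This is a finite filtration of $\fd$, and $\gr\fd$ acts faithfully on $\gr\omega U$ for a suitable direct sum $U$. Comparing top terms on this $U$ shows that the orbit map $\fd\to O\ot\fd$ is filtered, and that $\tau\in(\fd\ot\fd)_{-1}$.

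\subsection{Back to Yetter-Drinfeld modules}
Let $\cD$ be the category of filtered $(\fd,K)$-modules $Y$ such that the orbit map $Y\to O\ot Y$ is filtered and $\fd_pY_q\subseteq Y_{p+q}$. It contains $\fd$ and every $\omega U$. It is closed under sums, tensor products, subquotients and finite dimensional duals, and $\tau$ defines a small infinitesimal braiding on it.

By \eqref{casimir}, $\tau$ kills $Y^K\ot Z^K$, and $m\tau=0$ on $O$. So $O$ is a commutative algebra in $\cD^\Phi$ and $(-)^K$ is lax braided there. Evaluation at $1$ identifies $\Psi(Y)=(O\ot Y)^K$ with $Y$, as a filtered space, and $J$ with a small perturbation of the identity. So this third triple is adapted too. The braided monoidal functor $\omega:\cY\to\cD^\Phi$ sends $A$ to $O$ and identifies $\Gamma(A\ot U)$ with $\Psi(\omega U)$. Hence $\Psi(O)=H$ as an algebra, with its usual counit and braiding, and $\theta_O=(S\ot1)\Delta$.

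\begin{lemma}\label{lift}
$\Psi$ lifts to a braided monoidal functor from $\cD^\Phi$ to YD modules over $H$, sending $O$ to $H$ with the adjoint action.
\end{lemma}
\begin{proof}
Put $\delta=(S^{-1}\ot1)\theta$, and write $\delta(y)=y_{-1}\ot y_0$. By Lemma~\ref{triple}, $\delta$ is counital and multiplicative, and $S(y_{-1})\ot y_0$ is coinvariant in $H\ot\Psi(Y)$. Applying the bijection $a\ot b\mapsto S^{-1}(b)_1\ot S^{-1}(b)_2\,a$ to the first two factors of this last identity gives coassociativity.

Define $h\cdot y=(1\ot\eps)c_{O,Y}(h\ot y)$. This is an action, since $c$ is natural with respect to $m$. Apply Lemma~\ref{triple}(ii) to $\theta(z)\ot y$, use $c_{O\ot Z,Y}=(c_{O,Y}\ot1)(1\ot c_{Z,Y})$, and then apply $\eps$. The result is $(S(z_{-1})\ot1)\cdot c(z_0\ot y)=y\ot z$, which is equivalent to
$$c(z\ot y)=z_{-1}\cdot y\ot z_0.$$
The colinearity of $c_{O,Y}$ is now the Yetter-Drinfeld condition. The other hexagon shows that $H$ acts on tensor products through $\Delta$.
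\end{proof}

\subsection{Pl\"ucker coordinates}
We now prove Theorem~\ref{coords}. Let $X=\{x\in K:\Ad_x\fa=\fa\}$. For $y\in K$ let $p_y:\fd\to\fk$ be the projection along $\Ad_y\fa$. The vector fields of $\xi\in\fd$ and of $p_y\xi$ agree at $y$. Since $p_{yx}=p_y$ for $x\in X$, and $\fk$ commutes with right translations, the right translations by $X$ commute with $\fd$ and $K$.

\emph{A line bundle.} The $O$-module $\bigwedge^n_O\Der O$ is free on the $K$-eigenvector $s_0=e_1\wedge\dots\wedge e_n$. It is a quotient of $O\ot\bigwedge^n\fd$, and so is an object of $\cD$. The lowest nonzero term of its filtration contains a $K$-eigenvector, and hence contains $s_0$; we renumber so that this is the term of degree $0$. Composing the orbit map with evaluation at $1$ shows that the $p$-th term is $O_ps_0$. So the polynomial ring $O[s_0]$, filtered by the $O_p[s_0]$, is a commutative algebra in $\cD$.

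Let $F_0\subseteq Os_0$ be the image of $\bigwedge^n\fd$. The functions in $F_0/s_0$ are spanned by the minors of the matrix of $p_y$, and include $1$ and the entries of that matrix. They therefore generate the coordinate ring $O'$ of the closure of the orbit $\{p_y\}\cong K/X$. The ideal of the boundary of this orbit contains a $K$-eigenvector $f$. Up to a scalar $f$ is a character of $K$, so it vanishes nowhere on the orbit. Hence $K/X$ is affine and $O^X=O'[f^{-1}]$. Choose $r$ with $f\in(F_0/s_0)^r$, and put $F=F_0^{r+1}$ and $s=fs_0^{r+1}\in F$. Then $F/s$ contains $f^{-1}$ and $F_0/s_0$, so
\begin{equation}\label{gen}
O^X=k[F/s].
\end{equation}
In particular $k[F]\subseteq O^X[s]$ are subalgebras of $O[s_0]$ in $\cD$. We grade them by powers of $s$.

\emph{We claim that $m\tau=0$ on $O^X[s]$.} As $m\tau$ is a biderivation, \eqref{gen} reduces this to $F_0\ot F_0$. By $K$-equivariance it is enough to show that $(\ev\ot\ev)\tau=0$, where $\ev:F_0\to\bigwedge^n(\fd/\fa)\cong k$ is evaluation at $1$. If $\xi\in\fd$ normalises $\fa$, then $\ev\circ\,\xi=\chi(\xi)\ev$, where $\chi(\xi)$ is the trace of $\xi$ on $\fd/\fa$. The image of $\tau$ in $\fd\ot(\fd/\fa)$ is $\sum a^i\ot e_i$ and is $\fa$-invariant. So $e=\sum\chi(a^i)e_i$ normalises $\fa$. By \eqref{casimir},
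$$(\ev\ot\ev)\tau=2\chi(e)\,\ev\ot\ev.$$
But $\tau$ is nilpotent on $F_0\ot F_0$, so $\chi(e)=0$. This proves the claim.

It follows that $O^X[s]$ and $k[F]$ are commutative algebras in $\cD^\Phi$. Put $T=\Psi(O^X[s])$ and $C=\Psi(k[F])$. Let $X$ act on $H=\Psi(O)$ by applying $\Psi$ to right translations. Then $T_0=H^X$.

\emph{Proof of} (a). As an $X$-module, $H$ is $\cO(K)$, which is injective because $K/X$ is affine \cite{CPS}. So every $X$-stable ideal of $H$ is an injective $X$-module \cite[Theorem~1.6]{Doi}, and $(P')^X\to(P'/P)^X$ is onto. Since $\cO(X)$ is a quotient of the pointed Hopf algebra $O$, the module $P'/P$ contains an eigenvector whose character extends to some $g\in N$. Multiplying by the unit $g^{-1}\in H$ gives a nonzero invariant.

\emph{Proof of} (b) \emph{and} (c). The product of $T$ is a small perturbation of the product of $O^X[s]$, and $s$ has filtration degree $0$. This gives (b). If $b\in B$, then by \eqref{gen} the unperturbed product of $b$ and $s^m$ lies in $C$ for some $m$. By (b), it differs from $bs^m$ by $b's^m$ with $b'$ of lower filtration degree. Since $s\in C$, (c) follows by induction.

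\emph{Proof of} (d). Let $F_1,\dots,F_l$ be the composition factors of the $(\fd,K)$-module $F$. Each is a semisimple $\fd$-module, since $K$ preserves its $\fd$-socle. In characteristic $0$, $F_i\ot F_j$ is then also a semisimple $\fd$-module. The image $\Omega$ of $\tau$ in $U(\fd)$ is central, and $2\tau=\Delta\Omega-\Omega\ot1-1\ot\Omega$. So $\tau$ is semisimple on $F_i\ot F_j$. It is also nilpotent, and hence is zero.

Thus on the objects generated by the $F_i$ under sums, tensor products and duals, $\cD^\Phi$ has the usual associativity and symmetry. Their images under $\Psi$ form a symmetric family. As $\Psi$ is exact and $C_m$ is a quotient of $\Psi(F^{\ot m})$, (d) holds. This completes the proof of Theorem~\ref{coords}.\qed

\section{Proofs of the main results}\label{proofs}

\begin{proposition}\label{core}
A Hopf algebra $H$ with a filtration as in Lemma~{\rm\ref{filt}(iii)} has {\rm(RL)}.
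\end{proposition}
\begin{proof}
Keep the notation of Theorem~\ref{coords}. Let $P$ be an $X$-prime ideal of $H$, and put $A=H/P$ and $\fp=P\cap B$. As $\fp$ is an $H$-submodule, $\fp T=T\fp$ is a graded $H$-stable ideal of $T$. Set $P^\sharp=C\cap\fp T$. By (b), each $w\in(T/\fp T)_m$ can be written uniquely as
$$w=\phi(w)s^m=s^m\psi(w),\qquad\phi(w),\psi(w)\in B/\fp\subseteq A^X.$$
Define $u:H\to B$ by $h\cdot s^m=u(h)s^m$. Each group-like $g$ acts on $T$ as an automorphism, so $u(g)$ is a unit. As $H$ is pointed, $u$ has a convolution inverse $u^{-1}$ \cite[Lemma~5.2.10]{Mo}. From $\phi(h\cdot w)=(h_1\cdot\phi(w))u(h_2)$ we obtain
\begin{equation}\label{move}
h\,\phi(w)=\phi(h_1\cdot w)\,u^{-1}(h_2)h_3\qquad\text{in }A.
\end{equation}

Let $W,W'$ be $H$-submodules of homogeneous components of $C/P^\sharp$. If $WW'=0$, then $\psi(W)\phi(W')=0$, and so $\psi(W)A\phi(W')=0$ by \eqref{move}. As $P$ is $X$-prime, $W$ or $W'$ is zero. Thus $P^\sharp$ is $H$-prime.

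Now assume that $P$ is $X$-rational, and let $f$ be a map on $W\ne0$ as in Definition~\ref{defs}(ii). Then $\psi(fv)\phi(w)=\psi(v)\phi(fw)$. By \eqref{move}, $\psi(fv)a\phi(w)=\psi(v)a\phi(fw)$ for all $a\in A$. By Lemma~\ref{mart}, $\phi\circ f=z\phi$ for a unique $z$ in the extended centroid of $A$. Uniqueness makes $z$ invariant under $X$, so $z\in k$. Thus $P^\sharp$ is $H$-rational.

Let $bs^m\in C\setminus P^\sharp$ be the element given by Theorem~\ref{crit}. If $P'\supsetneq P$ is $X$-prime, then $P'^\sharp$ is $H$-prime, and it strictly contains $P^\sharp$ by (a) and (c). So $b\in P'\setminus P$. Hence $P$ is locally closed among the $X$-primes, and Theorem~\ref{quoted}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
The group $G$ is finitely generated. For affine $H$ this is \cite[Corollary~3.5]{Zh}. For noetherian $H$ it holds because $H$ is free over $kG$, so that $kG$ is noetherian. By Gromov's theorem, $G$ is nilpotent-by-finite. Also $\GKdim R\le\GKdim H<\infty$ by \cite[Lemma~6.5]{KL}. So by Lemma~\ref{filt}, $R$ is affine and $H$ is noetherian and satisfies the Nullstellensatz.

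It remains to prove (RL). By Proposition~\ref{group} we may assume that $G=N$, and by Proposition~\ref{twist} that $\beta=1$. Now apply Lemma~\ref{filt}(iii) and Proposition~\ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
By Lemma~\ref{filt}, $H$ is noetherian and $R$ is affine. Theorem~\ref{mainA} gives $(1)\Rightarrow(2)$. Lemma~\ref{beta} and Proposition~\ref{twothree} give $(2)\Rightarrow(3)$. Since $R$ is affine, $\GKdim H=\GKdim R+\GKdim kG$ by \cite[Theorem~5.4]{Zh}. Finitely generated nilpotent-by-finite groups have polynomial growth, so $(3)\Rightarrow(1)$.
\end{proof}

\begin{remark}\label{left}
(i) The two finiteness hypotheses of Theorem~\ref{mainB} correspond to well-known open problems. It is not known whether a noetherian group algebra must come from a polycyclic-by-finite group; see \cite{BBS}. For $H=U(\mathfrak g)$, the implication $(3)\Rightarrow(1)$ is the conjecture of Sierra and Walton \cite{SW} that $U(\mathfrak g)$ is noetherian only if $\dim\mathfrak g<\infty$.

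(ii) If $G$ is polycyclic-by-finite and $R$ is affine of finite GK-dimension, the last proof gives $(2)\Rightarrow(3)\Leftrightarrow(1)$ for every noetherian pointed $H$, with no hypothesis on $S^2$. What we leave open for such algebras is $(1)\Rightarrow(2)$ when some $g$ has an eigenvalue other than $1$ on $V_g$, as happens for $U_q(\mathfrak g)$ and its quantum parabolic subalgebras. In that case the braiding is not unipotent, and Theorem~\ref{assoc} does not apply.
\end{remark}

\end{document}
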